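\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage,indentfirst}
\numberwithin{equation}{section}
\newtheorem*{thma}{\textnormal{\textit{Theorem I}}}
\newtheorem*{thmb}{\textnormal{\textit{Theorem II}}}
\newtheorem*{propc}{\textnormal{\textit{Proposition III}}}
\newtheorem*{thmd}{\textnormal{\textit{Theorem IV}}}
\newtheorem*{core}{\textnormal{\textit{Corollary V}}}
\newtheorem{thm}{\textnormal{\textit{Theorem}}}[section]
\newtheorem{prop}[thm]{\textnormal{\textit{Proposition}}}
\newtheorem{lem}[thm]{\textnormal{\textit{Lemma}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\V}{\mathcal{V}}
\begin{document}
\title{Brill--Noether Loci, Volumes, and The Effective Cone Of $C_{d}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $C$ be a very general curve of genus $g$, and let $\theta-tx$ span the non-diagonal boundary ray of the effective cone of $C_{d}$. We show that $t-1$ lies between $\frac{(g-d)^{2}}{36g}$ and $\frac{2(g-d)^{2}}{g}$ for all $2\leq d\leq g-1$. In particular, the class $\theta-\frac{g}{d}x$, which is extremal for $d=g-2$ by a theorem of Mustopa, is big when $g-d\geq 5$ is fixed and $g$ is large.
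\end{abstract}
\maketitle

\section*{Introduction}
Let $C$ be a general curve of genus $g\geq 3$, and let $C_{d}$ be its $d$-th symmetric power, where $2\leq d\leq g-1$. The N\'eron--Severi space of $C_{d}$ has a basis consisting of the class $x$ of the divisor $X_{p}=p+C_{d-1}$ and the pullback $\theta$ of the theta class. Kouvidakis \cite{Kou} showed that the diagonal spans one boundary ray of the effective cone. Describing the closure of this cone therefore amounts to finding the number
$$t(g,d):=\sup\{t:\theta-tx\textnormal{ is pseudoeffective on }C_{d}\}.$$
Mustopa computed it for $d=g-1$ in \cite{Mus1} and for $d=g-2$ in \cite{Mus2}:
$$t(g,g-1)=1+\frac{1}{2g-3}\quad(g\geq4),\qquad t(g,g-2)=1+\frac{2}{g-2}\quad(g\geq5).$$
Our main result determines $t(g,d)-1$ in every degree, up to an absolute constant.

\begin{thma}
For all $g\geq3$ and $2\leq d\leq g-1$ we have
$$1+\frac{(g-d)^{2}}{36g}\ \leq\ t(g,d)\ \leq\ 1+\frac{2(g-d)^{2}}{g}.$$
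\end{thma}

From now on we write $k=g-d$. Let us compare Theorem I with earlier bounds. Specializing to a hyperelliptic curve gives $t(g,d)\leq k+1$ (see \cite{Kou} and Theorem G of \cite{Mus1}). In the other direction, Kouvidakis proved that $t(g,d)\geq\lfloor g/d\rfloor$. Mustopa \cite{Mus2} constructed virtual divisors $\mathfrak{D}_{m}$ on $C_{g-2m}$ whose classes are proportional to $\theta-\frac{g}{d}x$. Tarasca \cite{Tar} found that a large family of secant plane divisors lies on this same ray, and deduced that $t(g,d)\geq g/d$ for $g/2\leq d\leq g-2$. When $d=g/2$, for example, these results leave a gap between a constant and a linear function of $g$, and Theorem I shows that the growth is linear. The case $d=2$ is of a different nature: Ciliberto and Kouvidakis \cite{CK} reduced it, for $g\geq10$, to Nagata's conjecture, a proof of which is given in the recent preprint \cite{OAI}.

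Theorem I is assembled from three sharper statements. The first is an outer bound for the effective cone.

\begin{thmb}
For all $2\leq d\leq g-1$ we have
$$t(g,d)\leq 1+\frac{k}{\lfloor (g-1)/k\rfloor}\leq 1+\frac{k^{2}}{\max\{d,\,g/2\}}.$$
\end{thmb}

The proof uses residuation, as in \cite{Mus1}, to replace $C_{d}$ by a variety of linear series. We then restrict to the smallest positive-dimensional Brill--Noether locus that can be reached by imposing base points. The principle at work, that pseudoeffectivity survives restriction when the normal bundle is nef, is known; see \cite{Ott} and \cite{Lau}.

Our inner bounds come from estimates for volumes rather than from explicit divisors. The first of them holds for every curve.

\begin{propc}
Let $C$ be any smooth curve of genus $g$, and let $2\leq d\leq g-1$. Then the class $\theta-(\sqrt{g}-\sqrt{d})^{2}x$ on $C_{d}$ is big.
\end{propc}

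Since $(\sqrt g-\sqrt d)^{2}\geq k^{2}/4g$, this gives the lower bound in Theorem I when $k^{2}\geq 9g/2$. For $k$ small compared with $\sqrt g$ it does not even reach the class $\theta-x$, and most of our effort goes into that range.

\begin{thmd}
If $k^{2}\leq 9g/2$, then $t(g,d)\geq 1+\frac{k^{2}}{36g}$. If $k\leq\sqrt{g}/200$, then $t(g,d)\geq 1+\frac{k^{2}}{4.99\,g}$.
\end{thmd}

To prove this, we show that a narrow effective cone would force a tautological bundle of rank $k$ to be semistable with respect to a nearly extremal movable curve class. This in turn would produce a movable class on a large Cartesian power of $C$. We exclude that class by an inequality for the Legendre transform of the logarithm of the volume. The transform is a variant of the polar transform of Lehmann and Xiao \cite{LX}, and we estimate it one factor at a time, in the spirit of Gurvits' capacity method \cite{Gur}.

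Tarasca \cite{Tar} asked when the secant plane divisors are extremal. Comparing $g/d=1+k/d$ with Theorems I and IV gives a partial answer.

\begin{core}
The class $\theta-\frac{g}{d}x$ on $C_{d}$ is big if $d(g-d)>36g$, and also if $5\leq g-d\leq\sqrt{g}/200$. In particular, for fixed $m\geq3$ and large $g$, the class of $\mathfrak{D}_{m}$ lies in the interior of the effective cone of $C_{g-2m}$.
\end{core}

We do not obtain the exact value of $t(g,d)$, and for $k\leq 2$ Mustopa's formulas are more precise than our bounds. Our upper and lower estimates for $t(g,d)-1$ differ asymptotically by a factor of less than $5$ when $k=o(\sqrt g)$, and by a factor of $4$ when $k=o(g)$ and $k/\sqrt g\to\infty$. Whether $t(g,d)-1$ is asymptotic to $(\sqrt g-\sqrt d)^{2}$ as $k\to\infty$ remains open.

\vskip15pt

\textit{Notation and Conventions:} The ground field is $\mathbb{C}$. As in \cite{Mus2}, \textit{general} means outside a countable union of proper subvarieties of $\mathcal{M}_{g}$. The curve $C$ is general except in Section \ref{secvol}. Thus it satisfies the Gieseker--Petri theorem, and its Jacobian $J$ has $\textnormal{End}(J)=\mathbb{Z}$ and $NS(J)=\mathbb{Z}\theta$. We fix a point $p\in C$. Divisor classes are numerical, projective bundles parametrize lines, and we often omit pullbacks from the notation.

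\section{Preliminaries}
\subsection{\textnormal{\textit{Volumes And Movable Classes}}}
Let $X$ be a smooth projective variety of dimension $m$. For $A\in N^{1}_{\mathbb{R}}(X)$ we set
$$v(A):=\vol(A)/m!.$$
The function $v$ is continuous, homogeneous of degree $m$ and invariant under birational pullback. It does not decrease when a pseudoeffective class is added, and $\log v$ is concave on the big cone (Sections 2.2.C and 11.4 of \cite{Laz}). By Theorem A of \cite{BFJ} it is of class $\mathcal{C}^{1}$ on the big cone. We write $\partial_{D}v$ for its derivative in the direction $D$.

A linear functional $\Gamma$ on $N^{1}_{\mathbb{R}}(X)$ is a \textit{movable class} if it is nonnegative on effective divisors. We call it \textit{strictly movable} if it is positive on all nonzero pseudoeffective classes. For instance, $A^{m-1}$ is strictly movable when $A$ is ample. A movable class assigns the slope $\Gamma(c_{1}(F))/\textnormal{rank}(F)$ to a torsion-free sheaf $F$, and hence defines a notion of semistability. The following is proved in Section 4 of \cite{GKP}.

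\begin{thm}\label{tensor}
If two vector bundles on $X$ are semistable with respect to a movable class, then so is their tensor product.
\end{thm}

\begin{lem}\label{quot}
If a line bundle $M$ on $X$ receives a nonzero map from a nef vector bundle, then $M$ is pseudoeffective.
\end{lem}
\begin{proof}
The degree of $M$ is nonnegative on every curve along which the map does not vanish identically. This includes the general member of any covering family, so $M$ is pseudoeffective by the duality theorem of \cite{BDPP}.
\end{proof}

\subsection{\textnormal{\textit{Varieties Of Linear Series}}}
Let $l$ be an integer with $0\leq l\leq (g-1)/k$, and put
$$e=g+k-1-l,\qquad G_{e}:=G^{k-1}_{e}(C).$$
By the theorems of Gieseker and Fulton--Lazarsfeld (Chapter V of \cite{ACGH}), $G_{e}$ is smooth and irreducible of dimension $g-kl\geq1$. Let $a:G_{e}\to\Pic^{e}(C)$ be the natural map, and let $\mathcal{L}$ be the Poincar\'e bundle which is trivial along $\{p\}\times\Pic^{e}(C)$. It determines a tautological bundle $\V$ of rank $k$ on $G_{e}$, whose fibre at $(L,V)$ is $V$. We set
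$$y:=c_{1}(\V^{\ast}),\qquad \sigma_{e}:=\sup\{s:y-s\theta\textnormal{ is pseudoeffective on }G_{e}\}.$$
Under the natural map $\mathbb{P}(\V)\to C_{e}$, the ample divisor $X_{p}$ pulls back to $\mathcal{O}(1)$. Hence $\V^{\ast}$ is nef, and it is ample on every irreducible curve which is not contracted by $a$. In particular $\sigma_{e}\geq0$.

The next lemma is a special case of the formulas of Harris and Tu \cite{HT}.

\begin{lem}\label{push}
We have $a_{\ast}y=\frac{k}{k+l}\,\theta\cdot a_{\ast}[G_{e}]$, and $a_{\ast}[G_{e}]$ is a positive multiple of $\theta^{kl}$. Consequently $\sigma_{e}\leq\frac{k}{k+l}$.
\end{lem}
\begin{proof}
For $m\gg0$ the direct image $E$ of $\mathcal{L}(mp)$ is a vector bundle of rank $m+k-l$ on $\Pic^{e}(C)$, with $c(-E)=\exp\theta$. Let $\mathcal{S}$ be the tautological bundle on the Grassmann bundle of $k$-planes in $E$. Then $G_{e}$ is the zero scheme of a regular section of $\mathcal{S}^{\ast}\otimes F$, where $F$ has rank $m$ and numerically trivial Chern classes (Chapters IV and VII of \cite{ACGH}). Thus $[G_{e}]=c_{k}(\mathcal{S}^{\ast})^{m}$ and $y\cdot[G_{e}]$ are the Schur polynomials in the Chern roots of $\mathcal{S}^{\ast}$ for the partitions $(m^{k})$ and $(m+1,m^{k-1})$. By the Gysin formula for Grassmann bundles (Chapter 14 of \cite{Ful}), they push forward to
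$$\det\left(\frac{\theta^{\lambda_{i}-i+j}}{(\lambda_{i}-i+j)!}\right)_{1\leq i,j\leq k}=\frac{\theta^{|\lambda|}}{H(\lambda)}$$
for $\lambda=(l^{k})$ and $\lambda=(l+1,l^{k-1})$ respectively. Here $H(\lambda)$ is the product of the hook lengths. The hook lengths of these two partitions differ only in the first row, where $k,\dots,k+l-1$ are replaced by $1,k+1,\dots,k+l$. This proves the first statement. The second follows on intersecting $y-s\theta$ with $\theta^{g-kl-1}$.
\end{proof}

\begin{lem}\label{resid}
We have $t(g,d)=1/(1-\sigma_{g+k-2})$.
\end{lem}
\begin{proof}
The map $D\mapsto|K_{C}(-D)|$ is an isomorphism in codimension $1$ between $C_{d}$ and $G_{g+k-2}$ (Section 4 of \cite{Mus1}), so it identifies their pseudoeffective cones. It preserves $\theta$. Let $\mathcal{U}\subset C\times C_{d}$ be the universal divisor. Where the map is defined, $\mathcal{L}$ pulls back to $K_{C}(-\mathcal{U})\otimes\mathcal{O}(X_{p})$. So $\V\otimes\mathcal{O}(-X_{p})$ is the kernel of the surjection $H^{0}(K_{C})\otimes\mathcal{O}\to\Omega^{1}_{C_{d}}$ there. The canonical class of $C_{d}$ is $\theta+(k-1)x$, and therefore $y=\theta-x$. Hence $y-s\theta=(1-s)\theta-x$. Since $\sigma_{g+k-2}<1$ by Lemma \ref{push}, the result follows.
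\end{proof}

\subsection{\textnormal{\textit{Divisor Classes On Cartesian Powers}}}
On $C^{m}$, let $f_{u}$ be the class of a fibre of the $u$-th projection, and let $\Delta_{uw}$ be the class of the diagonal $\{z_{u}=z_{w}\}$. Define
$$\theta_{uu}=gf_{u},\qquad 2\theta_{uw}=f_{u}+f_{w}-\Delta_{uw}\quad(u\neq w),\qquad\theta(b)=\sum_{u,w}b_{u}b_{w}\theta_{uw}\quad(b\in\mathbb{R}^{m}).$$
For integral $b$, the class $\theta(b)$ is the pullback of the theta class under $z\mapsto\sum b_{u}(z_{u}-p)$. It follows that $\theta(b)$ is nef for all real $b$. The classes $\theta_{uw}$ with $u\leq w$ are linearly independent, and for general $C$ they form a basis of $N^{1}_{\mathbb{R}}(C^{m})$. The classes $x$ and $\theta$ on $C_{m}$ pull back to $\sum f_{u}$ and $\theta(1,\dots,1)$.

\section{Proof of Theorem II}

\begin{lem}\label{mono}
If $G_{e-1}$ has positive dimension, then $\sigma_{e}\leq\sigma_{e-1}$.
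\end{lem}
\begin{proof}
Adding the base point $p$ identifies $G_{e-1}$ with the zero scheme of the evaluation map $\V\to\mathcal{L}|_{\{p\}\times G_{e}}=\mathcal{O}_{G_{e}}$. This embedding is compatible with $\V$ and $\theta$. It has codimension $k$, so its normal bundle is $\V^{\ast}$.

Suppose that a nonzero section of a line bundle $M$ on $G_{e}$ vanishes to order exactly $\nu\geq 0$ along $G_{e-1}$. Its leading term is a nonzero map $\Sym^{\nu}\V^{\ast}\to M|_{G_{e-1}}$, so $M|_{G_{e-1}}$ is pseudoeffective by Lemma \ref{quot}. By continuity, all pseudoeffective classes restrict to pseudoeffective classes.
\end{proof}

\textit{Proof of Theorem II:} Let $l=\lfloor(g-1)/k\rfloor\geq1$. Lemmas \ref{mono} and \ref{push} give
$$\sigma_{g+k-2}\leq\sigma_{g+k-1-l}\leq\frac{k}{k+l},$$
so $t(g,d)\leq1+k/l$ by Lemma \ref{resid}. Finally $k(l+1)\geq g$, which implies both $kl\geq d$ and $2kl\geq g$. \hfill\qedsymbol

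\section{Proof of Proposition III}\label{secvol}
In this section $C$ is arbitrary. Both of our inner bounds rest on the following inequality. For $m=1$ it is the Riemann--Roch estimate on $C\times C$ familiar from the work of Vojta \cite{Voj}.

\begin{lem}\label{key}
Let $A$ be a big class on $C^{m}$, let $b\in\mathbb{R}^{m}$ and let $\mu\in\mathbb{R}$. On $C^{m+1}$ put $f=f_{m+1}$ and $\gamma=2\sum_{u\leq m}b_{u}\theta_{u,m+1}$. Then
$$v(A+\gamma+\mu f)\geq\mu\,v(A)-\partial_{\theta(b)}v(A),$$
where the right side is computed on $C^{m}$.
\end{lem}
\begin{proof}
By continuity we may assume that $A$, $b$ and $\mu$ are rational. Consider a birational morphism $Y\to C^{m}$ with $Y$ smooth and projective, and an ample $\mathbb{Q}$-divisor $P$ on $Y$ such that $A-P$ is effective. By Fujita's approximation theorem (Theorem 11.4.4 of \cite{Laz}) we can make $v(P)$ arbitrarily close to $v(A)$.

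The class $\gamma$ lies in $H^{1}(C^{m})\otimes H^{1}(C)$, and it satisfies $\gamma f=0$ and $\gamma^{2}=-2f\theta(b)$ (Section VIII.2 of \cite{ACGH}). In particular $D=P+\gamma+\mu f$ is ample on the fibres of $Y\times C\to C$. For large and divisible $r$ we therefore have $H^{i}(rD)=0$ for $i\geq2$, and so $h^{0}(rD)\geq\chi(rD)$. It follows that
$$v(A+\gamma+\mu f)\geq v(D)\geq\frac{D^{m+1}}{(m+1)!}=\mu\,v(P)-\frac{P^{m-1}\theta(b)}{(m-1)!}.$$
Since $\theta(b)$ is nef, for $h>0$ we also have
$$v(A+h\theta(b))\geq\frac{(P+h\theta(b))^{m}}{m!}\geq v(P)+h\,\frac{P^{m-1}\theta(b)}{(m-1)!}.$$
Combine the two inequalities, let $v(P)\to v(A)$, and then let $h\to0$.
\end{proof}

\textit{Proof of Proposition III:} Put $t=(\sqrt g-\sqrt d)^{2}$, so that $g-t-d=2\sqrt{td}$. Let $A_{j}$ be the pullback of $\theta-tx$ to $C^{j}$, let $v_{j}=v(A_{j})$, and let $v_{0}=1$. We show by induction that
$$v_{j}\geq\sqrt{td}\,v_{j-1}>0\qquad(1\leq j\leq d).$$
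This holds for $j=1$, because $v_{1}=g-t$. Assume it for some $j<d$.

A fibre $F\cong C^{j-1}$ of the $u$-th projection of $C^{j}$ has trivial normal bundle. Hence $h^{0}(M(iF))\leq h^{0}(M)+i\,h^{0}(M|_{F})$ for every line bundle $M$ and every $i\geq0$. Since $A_{j}|_{F}=A_{j-1}$, passing to volumes gives $\partial_{f_{u}}v(A_{j})\leq v_{j-1}$. We have $\theta=A_{j}+t\sum f_{u}$, and $v$ is homogeneous of degree $j$, so
$$\partial_{\theta}v(A_{j})\leq jv_{j}+tjv_{j-1}.$$
Now apply Lemma \ref{key} with $b=(1,\dots,1)$ and $\mu=g-t$. It yields
$$v_{j+1}\geq(g-t-j)v_{j}-tjv_{j-1}\geq2\sqrt{td}\,v_{j}-\sqrt{td}\,v_{j},$$
which completes the induction. Thus $A_{d}$ is big, and so is $\theta-tx$ on $C_{d}$. \hfill\qedsymbol

\section{Movable Classes On Cartesian Powers}
\subsection{\textnormal{\textit{A Capacity Inequality}}}
Let $\Gamma$ be a strictly movable class on $C^{m}$. We define its \textit{capacity} by
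$$\capa(\Gamma):=\sup_{A\textnormal{ big}}v(A)\exp(-\Gamma(A)).$$
On the pseudoeffective cone, $\Gamma$ is bounded below by a norm, while $v$ grows polynomially and vanishes on the boundary. So the supremum is attained at some big class $A$. At such a class,
\begin{equation}\label{crit}
\partial_{D}v(A)=\Gamma(D)\,v(A)\qquad\textnormal{for all }D.
\end{equation}
Conversely, since $\log v$ is concave, every big class satisfying (\ref{crit}) attains the supremum.

The quadratic form $b\mapsto\Gamma(\theta(b))$ is positive definite, and we use it as a Euclidean structure on $\mathbb{R}^{m}$. The $u$-th standard basis vector $\mathbf{e}_{u}$ then has squared length $g\Gamma(f_{u})$. Let $\xi_{u}=\mathbf{e}_{u}/\|\mathbf{e}_{u}\|$, and let $\delta_{u}$ be the squared distance from $\xi_{u}$ to the span of $\xi_{1},\dots,\xi_{u-1}$.

\begin{prop}\label{cap}
For every strictly movable class $\Gamma$ on $C^{m}$,
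$$\log\capa(\Gamma)\geq\sum_{u=1}^{m}\bigl(g(1-\delta_{u})-1-\log\Gamma(f_{u})\bigr).$$
\end{prop}
\begin{proof}
For $m=1$ we have $\delta_{1}=1$, and it suffices to take $A=f_{1}/\Gamma(f_{1})$. Suppose that the statement holds on $C^{m}$, and let $\Gamma$ be strictly movable on $C^{m+1}$. Its restriction $\Gamma'$ to classes pulled back from $C^{m}$ is strictly movable. Choose $A$ attaining $\capa(\Gamma')$.

Put $\tau=\Gamma(f_{m+1})$, and let $q$ be the orthogonal projection of $\mathbf{e}_{m+1}$ to $\mathbb{R}^{m}$, so that $\|q\|^{2}=g\tau(1-\delta_{m+1})$. We apply Lemma \ref{key} with $b=-q/\tau$ and $\mu=\|b\|^{2}+1/\tau$. By (\ref{crit}), the class $B=A+\gamma+\mu f$ satisfies $v(B)\geq v(A)/\tau$. Moreover
$$\Gamma(B)=\Gamma'(A)+2\langle b,\mathbf{e}_{m+1}\rangle+\tau\|b\|^{2}+1=\Gamma'(A)-g(1-\delta_{m+1})+1.$$
Therefore $\log\capa(\Gamma)\geq\log\capa(\Gamma')+g(1-\delta_{m+1})-1-\log\tau$.
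\end{proof}

\subsection{\textnormal{\textit{Symmetric Classes}}}
For the rest of the paper we set
$$n=g+k-1,\qquad N=kn,\qquad\psi(w)=w-1-\log w.$$
Divide $\{1,\dots,N\}$ into consecutive blocks $I_{1},\dots,I_{k}$ of size $n$, and define classes on $C^{N}$ by
$$x_{j}=\sum_{u\in I_{j}}f_{u},\qquad\Theta_{ij}=\sum_{u\in I_{i},\,w\in I_{j}}\theta_{uw}.$$
The $x_{j}$ and the $\Theta_{ij}$ with $i\leq j$ form a basis for the classes invariant under permutations within the blocks, that is, a basis of $N^{1}_{\mathbb{R}}((C_{n})^{k})$.

Call a functional $\Gamma$ on $N^{1}_{\mathbb{R}}(C^{N})$ \textit{symmetric} if it is invariant under permutations within the blocks and under permutations of the blocks. Let $\Pi$ be the $k\times k$ matrix with all entries $1/k$. We say that a symmetric $\Gamma$ has \textit{type} $(\rho,z,\epsilon)$, where $\rho>0$, if
$$\Gamma(x_{j})=\rho\quad\textnormal{and}\quad\bigl(\Gamma(\Theta_{ij})\bigr)=g\rho R,\qquad\textnormal{where }R=z\Pi+\epsilon(1-\Pi).$$
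The type determines $\Gamma$. The class $(g+n-1)x_{j}-\Theta_{jj}$ is the sum of the diagonals within $I_{j}$, so it is effective. Hence for a movable $\Gamma$ of this type,
\begin{equation}\label{diag}
R_{jj}=\frac{z+(k-1)\epsilon}{k}\leq\frac{g+n-1}{g}<3.
\end{equation}
For $\epsilon=0$ this says that $z<3k$. The aim of this section is a bound on $z$ which depends only on $k/\sqrt g$.

\begin{prop}\label{bound}
Assume $g\geq9$ and $k\geq2$, and put $\kappa=k/\sqrt g$. If the symmetric class of type $(1,z,0)$ is movable and $z\geq4/3$, then
$$\psi(3z/4)\leq(1+\kappa^{2})\log4+6\kappa.$$
\end{prop}

We will add the given class to a strictly movable class of small capacity and then apply Proposition \ref{cap}. The next two lemmas provide the necessary estimates. In both of them we assume $g\geq9$ and $k\geq2$.

\begin{lem}\label{upper}
For each $0<\epsilon\leq1$ there is a strictly movable symmetric class $\Gamma_{0}$, of some type $(\rho,z_{0},\epsilon)$ with $z_{0}>0$, such that
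$$\log\capa(\Gamma_{0})\leq N\log(n/\rho)-N+g(k-1)\psi(\epsilon)+k\left(1+\tfrac12\log n\right).$$
\end{lem}
\begin{proof}
The class $T=\sum_{i,j}(1-\Pi)_{ij}\Theta_{ij}$ is the pullback of a nef class on $J^{k}$. So $A=\sum x_{j}+\lambda T$ is ample for all $\lambda\geq0$. Define $\Gamma_{0}(D)=NA^{N-1}D/A^{N}$. This class is symmetric and strictly movable. Let $(\rho,z_{0},\epsilon(\lambda))$ be its type; all three entries are positive. Since (\ref{crit}) holds at $A$,
$$\log\capa(\Gamma_{0})=\log v(A)-N.$$
The identity $\Gamma_{0}(A)=N$ reads
\begin{equation}\label{euler}
k\rho+g(k-1)\rho\lambda\,\epsilon(\lambda)=N.
\end{equation}
The second term on the left is $\lambda\frac{d}{d\lambda}\log v(A)$. It is at most $gk$, because $v(A)$ is a polynomial in $\lambda$ of degree at most $gk$ with nonnegative coefficients. It follows that $\rho\geq k-1\geq1$, and then that $\epsilon(\lambda)\leq2/\lambda$. For $\lambda=0$ we have $\Gamma_{0}(\theta_{uw})=0$ whenever $u\neq w$, so $\epsilon(0)=1$. By continuity we can choose $\lambda$ with $\epsilon(\lambda)=\epsilon$.

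It remains to estimate $v(A)=(n!)^{k}\int_{(C_{n})^{k}}\exp A$. By Poincar\'e's formula, the pushforward of $\exp x$ from $C_{n}$ to $J$ is
$$\sum_{i=0}^{g}\frac{1}{(n-g+i)!}\cdot\frac{\theta^{i}}{i!}.$$
Since $1/r!\leq\rho^{-r}\exp\rho$, this is bounded coefficient by coefficient by $\rho^{g-n}\exp(\rho)\exp(\theta/\rho)$. Products of nef classes are nonnegative, and $\int_{J^{k}}\exp(\sum Q_{ij}\Theta_{ij})=(\det Q)^{g}$ for every symmetric matrix $Q$. Taking $Q=\rho^{-1}+\lambda(1-\Pi)$, we get
$$v(A)\leq(n!)^{k}\rho^{-N}\exp(k\rho)\,(1+\rho\lambda)^{g(k-1)}.$$
Now use (\ref{euler}) and $\log n!\leq n\log n-n+1+\frac12\log n$ to obtain
$$\log v(A)\leq N\log(n/\rho)+g(k-1)\bigl(\log(1+\rho\lambda)-\epsilon\rho\lambda\bigr)+k\left(1+\tfrac12\log n\right).$$
The maximum of $\log(1+w)-\epsilon w$ over $w\geq0$ is $\psi(\epsilon)$, and the lemma follows.
\end{proof}

\begin{lem}\label{gram}
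Let $\Gamma_{1}$ be a strictly movable symmetric class of type $(\rho_{1},z_{1},\epsilon_{1})$, with $z_{1}\geq1$ and $\epsilon_{1}\leq1/4$. Then
$$\sum_{u=1}^{N}(1-\delta_{u})\geq\psi(z_{1})+(k-1)\psi(\epsilon_{1})-\frac{2k}{n\epsilon_{1}}.$$
\end{lem}
\begin{proof}
The vectors $\eta_{j}=n^{-1/2}\sum_{u\in I_{j}}\xi_{u}$ have Gram matrix $R=z_{1}\Pi+\epsilon_{1}(1-\Pi)$. Let $c=R_{jj}$; by (\ref{diag}) we have $0<c<3$. For distinct $u,w$ in one block put $\alpha=1-\langle\xi_{u},\xi_{w}\rangle>0$, so that
\begin{equation}\label{alpha}
(n-1)(1-\alpha)=c-1.
\end{equation}
Let $r_{j}$ be the squared distance from $\eta_{j}$ to the span of $\eta_{1},\dots,\eta_{j-1}$. Then $\prod r_{j}=\det R$. Also $\epsilon_{1}\leq r_{j}\leq c$, because $\epsilon_{1}$ is the least eigenvalue of $R$.

Fix $j$ and write $r=r_{j}$. By symmetry, for $u\in I_{i}$ the vector $\xi_{u}-n^{-1/2}\eta_{i}$ is orthogonal to all the other blocks. So projecting the vectors $\xi_{u}$, $u\in I_{j}$, orthogonally to the earlier blocks changes them all by the same vector, and it takes $\eta_{j}$ to a vector of squared length $r$. The projected vectors therefore have a Gram matrix with diagonal entries $\alpha-\beta$ and other entries $-\beta$, where $\alpha-n\beta=r$. Its $i$-th leading minor is $\alpha^{i-1}(\alpha-i\beta)$. Taking ratios of minors, we find for the $i$-th element $u$ of $I_{j}$ that
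$$\delta_{u}=\alpha-\alpha\,h(i-1),\qquad\textnormal{where }h(w)=\frac{\beta}{\alpha-w\beta}.$$
The function $h$ is nondecreasing on $[0,n]$, whatever the sign of $\beta$. Thus
$$\sum_{i=0}^{n-1}h(i)\geq\int_{0}^{n}h(w)\,dw-\bigl(h(n)-h(0)\bigr)=\log\frac{\alpha}{r}-\frac{(\alpha-r)^{2}}{n\alpha r}.$$
Using $\alpha\log\alpha\geq\alpha-1$ and (\ref{alpha}), we conclude that
\begin{equation}\label{block}
\sum_{u\in I_{j}}(1-\delta_{u})\geq c-1-\log r-\left[(\alpha-1)\log r+\frac{(\alpha-r)^{2}}{nr}\right].
\end{equation}

We claim that the bracket is at most $2/(n\epsilon_{1})$. Note that $n\geq10$. If $c\leq1$, then $r\leq1\leq\alpha\leq10/9$. In this case the first term is nonpositive and the second is at most $\alpha^{2}/(n\epsilon_{1})$. If $c>1$, then $0<1-\alpha<2/(n-1)$. Since $\log(1/\epsilon_{1})\leq0.4/\epsilon_{1}$, the first term is at most $1/(n\epsilon_{1})$. So is the second, because $(\alpha-r)^{2}/r\leq\max\{1/r,r\}\leq1/\epsilon_{1}$.

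Finally, sum (\ref{block}) over $j$ and use $\textnormal{tr}\,R-k-\log\det R=\psi(z_{1})+(k-1)\psi(\epsilon_{1})$.
\end{proof}

\textit{Proof of Proposition \ref{bound}:} Let $\Gamma$ be the given class. Take $\Gamma_{0}$ from Lemma \ref{upper} with $\epsilon=3/\sqrt g$, and put $\Gamma_{1}=\Gamma_{0}+3\rho\,\Gamma$. This class is strictly movable, of type $(4\rho,z_{1},\epsilon/4)$ with $z_{1}=(z_{0}+3z)/4\geq3z/4\geq1$. Since $\Gamma_{1}(f_{u})=4\rho/n$, Proposition \ref{cap} and Lemma \ref{gram} give
$$\log\capa(\Gamma_{1})\geq N\log\frac{n}{4\rho}-N+g\left(\psi(z_{1})+(k-1)\psi(\epsilon/4)-\frac{8k}{n\epsilon}\right).$$
On the other hand $\capa(\Gamma_{1})\leq\capa(\Gamma_{0})$, because $\Gamma$ is movable. We compare with Lemma \ref{upper}, using $\psi(\epsilon/4)-\psi(\epsilon)=\log4-\frac34\epsilon$ and $N/g=k+k(k-1)/g$. The result is
$$\psi(z_{1})\leq\left(1+\frac{k(k-1)}{g}\right)\log4+\frac34(k-1)\epsilon+\frac{8k}{n\epsilon}+\frac kg\left(1+\tfrac12\log n\right).$$
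As $9\leq g\leq n\leq2g$, the last three terms are at most $\frac94\kappa$, $\frac83\kappa$ and $\kappa$ respectively. Their sum is less than $6\kappa$. Since $\psi$ is increasing on $[1,\infty)$, we are done. \hfill\qedsymbol

\section{Proofs of Theorems IV and I}
We now work on $G:=G_{n}=G^{k-1}_{g+k-1}(C)$, which corresponds to $l=0$. Every line bundle of degree $n$ has at least $k$ independent sections. By the Brill--Noether theorem,
\begin{equation}\label{strata}
\dim\{L\in\Pic^{n}(C):h^{0}(L)=k+i\}\leq g-i(k+i).
\end{equation}

\begin{lem}\label{lattice}
The classes $y$ and $\theta$ form a basis of the lattice of integral divisor classes on $G$.
\end{lem}
\begin{proof}
The map $a:G\to\Pic^{n}(C)$ is an isomorphism over the locus where $h^{0}=k$. By (\ref{strata}), the preimage of the locus where $h^{0}=k+i$ has codimension at least $i^{2}$. For $i=1$ this preimage is a $\mathbb{P}^{k}$-bundle over a dense open subset of $K_{C}-W_{d-1}(C)$. So $a$ has exactly one exceptional prime divisor $E$, and the lattice is $\mathbb{Z}\theta\oplus\mathbb{Z}E$. Lemma \ref{push} gives $a_{\ast}y=\theta$, so $y=\theta+mE$ for an integer $m$. On a line in one of the fibres $\mathbb{P}^{k}$, the class $y$ has degree $1$ and $\theta$ has degree $0$. Therefore $m=\pm1$.
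\end{proof}

\begin{prop}\label{stable}
Suppose that $t(g,d)-1<s\leq1/2$. Then the functional $\Gamma_{s}$ on $N^{1}_{\mathbb{R}}(G)$ defined by $\Gamma_{s}(y)=s$ and $\Gamma_{s}(\theta)=1$ is movable, and $\V^{\ast}$ is semistable with respect to it.
\end{prop}
\begin{proof}
Put $\sigma=\sigma_{n}$. By Lemmas \ref{mono} and \ref{resid} we have $0\leq\sigma<1$ and $\sigma/(1-\sigma)\leq t(g,d)-1<s$. Hence $s>0$ and $s-\sigma\geq\sigma s$.

We claim that every nonzero integral pseudoeffective class $D=\alpha y-\beta\theta$ satisfies $\Gamma_{s}(D)=\alpha s-\beta\geq s$. By Lemma \ref{lattice}, $\alpha$ and $\beta$ are integers. Pushing forward by $a$ shows that $\beta\leq\alpha$. There are four cases.
\begin{itemize}
\item[(a)] If $\alpha<0$, then $\alpha s-\beta\geq|\alpha|(1-s)\geq s$.
\item[(b)] If $\alpha=0$, then $-\beta\geq1$.
\item[(c)] If $\alpha>0$ and $\beta\leq0$, then $\alpha s-\beta\geq s$.
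\item[(d)] If $\alpha>0$ and $\beta>0$, then $1\leq\beta\leq\sigma\alpha$, and so $\alpha s-\beta\geq\alpha(s-\sigma)\geq\alpha\sigma s\geq s$.
\end{itemize}
This proves the claim. In particular $\Gamma_{s}$ is movable.

Let $Q$ be a torsion-free quotient of $\V^{\ast}$ of rank $r>0$. There is a nonzero map $\wedge^{r}\V^{\ast}\to\det Q$, so $c_{1}(Q)$ is pseudoeffective by Lemma \ref{quot}. It is nonzero, because $\V^{\ast}$ is ample on a general complete intersection curve. By the claim, the slope of $Q$ is at least $s/r$. The slope of $\V^{\ast}$ is $s/k\leq s/r$, so $\V^{\ast}$ is semistable.
\end{proof}

\begin{prop}\label{transfer}
Suppose that $t(g,d)-1<s\leq1/2$. Then the symmetric class of type $\bigl(1,\frac{k^{2}}{gs},0\bigr)$ on $C^{N}$ is movable.
\end{prop}
\begin{proof}
After multiplication by $s/k$, this class takes the value $s/k$ on each $x_{j}$ and the value $1$ on each $\Theta_{ij}$. By symmetry it is enough to test it on effective divisors pulled back from $(C_{n})^{k}$. So let $M$ be a line bundle on $(C_{n})^{k}$ with a nonzero section. Write its class as $\sum m_{j}x_{j}+\sum q_{ij}\Theta_{ij}$, and put $q=\sum q_{ij}$. We must show that
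\begin{equation}\label{goal}
\frac sk\sum m_{j}+q\geq0.
\end{equation}

Consider the morphism
$$\phi:(C_{n})^{k}\to J^{k-1},\qquad(D_{1},\dots,D_{k})\mapsto\bigl(\mathcal{O}_{C}(D_{j}-D_{k})\bigr)_{j<k},$$
and its scheme-theoretic fibre $Z$ over the origin. Every component of $Z$ has dimension at least $N-(k-1)g=g+k(k-1)$. By (\ref{strata}), the part of $Z$ where $h^{0}(D_{k})=k+i$ has dimension at most
$$g-i(k+i)+k(k+i-1)=g+k(k-1)-i^{2}.$$
The open part where $i=0$ is a $(\mathbb{P}^{k-1})^{k}$-bundle over an open subset of $\Pic^{n}(C)$. It follows that $Z$ is an irreducible, generically reduced local complete intersection, and hence is integral. Since $Z$ has the expected dimension, $\phi$ is flat over a neighborhood of the origin. The given section of $M$ is nonzero on a general fibre of $\phi$, so $H^{0}(Z,M|_{Z})\neq0$ by semicontinuity.

The $k$-fold fibre product $\mathbb{P}(\V)\times_{G}\dots\times_{G}\mathbb{P}(\V)$ maps onto $Z$. The pullback of $M$ to it is $\mathcal{O}(m_{1},\dots,m_{k})\otimes M'$, where $M'$ is a line bundle on $G$ of class $q\theta$. This pullback has a nonzero section, because $Z$ is integral. Thus the $m_{j}$ are nonnegative integers, and there is a nonzero map
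$$(M')^{-1}\longrightarrow\Sym^{m_{1}}\V^{\ast}\otimes\dots\otimes\Sym^{m_{k}}\V^{\ast}.$$
The target is a direct summand of a tensor power of $\V^{\ast}$. By Proposition \ref{stable} and Theorem \ref{tensor} it is $\Gamma_{s}$-semistable, of slope $\frac sk\sum m_{j}$. The source has slope $-q$, and (\ref{goal}) follows.
\end{proof}

\textit{Proof of Theorem IV:} Let $\kappa=k/\sqrt g$. For the first statement we have $\kappa^{2}\leq9/2$ and set $z=36$. For the second we have $\kappa\leq1/200$ and set $z=4.99$. In both cases $s:=\kappa^{2}/z$ is at most $1/8$.

Suppose that $t(g,d)-1<s$. By Proposition \ref{transfer}, the symmetric class of type $(1,z,0)$ is movable. Then (\ref{diag}) gives $z<3k$. In the first case this forces $k\geq13$. In the second it forces $k\geq2$, and $g\geq(200k)^{2}$ by hypothesis. So Proposition \ref{bound} applies in both cases. In the first it gives
$$22<\psi(27)\leq\tfrac{11}{2}\log4+6\sqrt{9/2}<21,$$
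and in the second it gives
$$1.42<\psi(3.7425)\leq(1+200^{-2})\log4+0.03<1.417.$$
Both conclusions are false, so $t(g,d)-1\geq s$. \hfill\qedsymbol

\medskip

\textit{Proof of Theorem I:} The upper bound is contained in Theorem II. If $k^{2}\leq9g/2$, the lower bound is contained in Theorem IV. If $k^{2}\geq9g/2$, Proposition III gives
$$t(g,d)\geq\frac{k^{2}}{(\sqrt g+\sqrt d)^{2}}\geq\frac{k^{2}}{4g}=\frac{2k^{2}}{9g}+\frac{k^{2}}{36g}\geq1+\frac{k^{2}}{36g},$$
as required. \hfill\qedsymbol

\medskip

\textit{Proof of Corollary V:} Since $\theta$ is big on $C_{d}$, it suffices to check that $t(g,d)-1>k/d$. If $kd>36g$, this follows from Theorem I. If $5\leq k\leq\sqrt g/200$, then $g\geq10^{6}$ and $kd\geq5(g-5)>4.99\,g$, so it follows from Theorem IV. \hfill\qedsymbol

\begin{thebibliography}{BDPP}
\bibitem[ACGH]{ACGH}
Arbarello, Enrico, Maurizio Cornalba, Phillip Griffiths and Joe Harris.
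{\sl Geometry of Algebraic Curves, Volume I}, New York: Springer-Verlag, 1985.

\bibitem[BDPP]{BDPP}
Boucksom, S\'ebastien, Jean-Pierre Demailly, Mihai P\u{a}un and Thomas Peternell.
``The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension'', {\sl J. Algebraic Geom.} 22 (2013): 201--48.

\bibitem[BFJ]{BFJ}
Boucksom, S\'ebastien, Charles Favre and Mattias Jonsson.
``Differentiability of volumes of divisors and a problem of Teissier'', {\sl J. Algebraic Geom.} 18 (2009): 279--308.

\bibitem[CK]{CK}
Ciliberto, Ciro, and Alexis Kouvidakis.
``On the symmetric product of a curve with general moduli'', {\sl Geom. Dedicata} 78 (1999): 327--43.

\bibitem[Ful]{Ful}
Fulton, William.
{\sl Intersection Theory}, second edition, Berlin: Springer-Verlag, 1998.

\bibitem[GKP]{GKP}
Greb, Daniel, Stefan Kebekus and Thomas Peternell.
``Movable curves and semistable sheaves'', {\sl Int. Math. Res. Not.} (2016): 536--70.

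\bibitem[Gur]{Gur}
Gurvits, Leonid.
``Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all'', {\sl Electron. J. Combin.} 15 (2008): R66.

\bibitem[HT]{HT}
Harris, Joe, and Loring Tu.
``Chern numbers of kernel and cokernel bundles'', {\sl Invent. Math.} 75 (1984): 467--75.

\bibitem[Kou]{Kou}
Kouvidakis, Alexis.
``Divisors on symmetric products of curves'', {\sl Trans. Amer. Math. Soc.} 337 (1993): 117--28.

\bibitem[Lau]{Lau}
Lau, Chung-Ching.
``On nef subvarieties'', arXiv:1609.07797.

\bibitem[Laz]{Laz}
Lazarsfeld, Robert.
{\sl Positivity in Algebraic Geometry I, II}, Berlin: Springer-Verlag, 2004.

\bibitem[LX]{LX}
Lehmann, Brian, and Jian Xiao.
``Positivity functions for curves on algebraic varieties'', arXiv:1607.05337.

\bibitem[Mus1]{Mus1}
Mustopa, Yusuf.
``Residuation of linear series and the effective cone of $C_{d}$'', {\sl Amer. J. Math.} 133 (2011); arXiv:0809.3299.

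\bibitem[Mus2]{Mus2}
Mustopa, Yusuf.
``Kernel bundles, syzygies of points, and the effective cone of $C_{g-2}$'', arXiv:0907.2286.

\bibitem[OAI]{OAI}
OpenAI.
``Nagata's conjecture for plane curves'', preprint, September 2026, github.com/openai/math.

\bibitem[Ott]{Ott}
Ottem, John Christian.
``On subvarieties with ample normal bundle'', {\sl J. Eur. Math. Soc.} 18 (2016): 2459--68.

\bibitem[Tar]{Tar}
Tarasca, Nicola.
``Divisors of secant planes to curves'', arXiv:1503.00742.

\bibitem[Voj]{Voj}
Vojta, Paul.
``Mordell's conjecture over function fields'', {\sl Invent. Math.} 98 (1989): 115--38.
\end{thebibliography}
\end{document}
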